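\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}

\newcommand{\PN}{{\mathbb P}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\title{Fano fourfolds with two small contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

A smooth complex Fano fourfold $X$ with Picard number $\rho(X)=2$ has exactly two extremal contractions
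$$\psi_1: X \to X_1', \qquad \psi_2: X\to X_2'.$$
One usually describes $X$ by means of a contraction which is a fibration or contracts a divisor. In this paper we settle the question whether such a contraction must exist. It need not: {\it there are smooth Fano fourfolds with $\rho(X)=2$ for which $\psi_1$ and $\psi_2$ are both small.} For a Fano manifold with only small extremal contractions, this Picard number is clearly the least possible, and so is the dimension, by \cite{Mori}.

\vskip .2cm \noindent
Small contractions of smooth fourfolds were described locally by Kawamata \cite{Kawamata}. Fano fourfolds carrying one are studied in \cite{Ca}, and further constructions are given in \cite{MY}. Fano fourfolds all of whose extremal contractions are small are known for larger Picard numbers, for instance $\rho=8$ \cite{AC} and $\rho=9$ \cite{CCF}. For $\rho=2$, the Fano fourfolds with a general hypersurface Cox ring are classified in \cite{HLM}, and \cite{Pa} studies those which are small modifications of $\PN_1$-bundles over $\PN_3$. We know of no earlier example with $\rho=2$ for which both contractions were shown to be small.

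\vskip .2cm \noindent
Suppose that both $\psi_i$ are small, and let $H_1,H_2$ be the primitive generators of the nef cone. Then $H_1+H_2=a(-K_X)$ for a positive integer $a$. The condition $a=1$ means that the lines contracted by $\psi_1$ and $\psi_2$ generate the lattice dual to $\Pic(X)$. For the minimal extremal curves of a Fano threefold with $\rho=2$ the analogous statement always holds \cite{MM}. We classify the case $a=1$ completely (Theorem~\ref{main} and the table in the appendix). There are exactly two deformation families.
\begin{enumerate}
\item $(-K_X)^4=193$. One flip of $X$ is a quadric fibration over $\PN_1$. The other is fibred over $\PN_1$ in del Pezzo threefolds of degree $4$.
\item $(-K_X)^4=273$. One flip of $X$ is a $\PN_2$-bundle over $\PN_2$. The other is fibred over $\PN_1$ in del Pezzo threefolds of degree $5$.
\end{enumerate}
We do not decide whether there are further examples with $a\ge2$.

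\vskip .2cm \noindent
We flip both rays and compare the two new Mori contractions. For threefolds and flops this numerical two-ray method goes back to Takeuchi \cite{Ta}; its combination with direct images of a nef divisor is used in \cite{JPR}. In our situation convexity of the effective cone forces one of the new contractions to have length three, so that adjunction theory applies. The resulting three cases are treated in sections \ref{secquadric}--\ref{secbir}. The pencils used in our constructions consist generically of almost del Pezzo threefolds from the list in \cite{JP}.

\section{Preliminaries}

\begin{notation}
Throughout, $X$ is a smooth complex Fano fourfold with $\rho(X)=2$, {\bf and both extremal contractions $\psi_i:X\to X_i'$ are small}. We have $\Pic(X)\simeq\KZ^2$. By $H_i$ we denote the primitive nef class which is trivial on the fibres of $\psi_i$. A divisor and its strict transform under an isomorphism in codimension one get the same letter. Projective bundles parametrise quotients.
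\end{notation}

\begin{theorem}[\cite{Kawamata}] \label{kawamata}
The exceptional locus of $\psi_i$ is a disjoint union of planes with normal bundle $\sO(-1)^{\oplus2}$. Let $p:W\to X$ be their blowup, with exceptional divisor $G$. The flip $X_i$ of $\psi_i$ is smooth and projective. There is a morphism $p^+:W\to X_i$ which restricts to the second projection on each component $\PN_2\times\PN_1$ of $G$. It is the blowup of disjoint smooth rational curves with normal bundle $\sO(-1)^{\oplus3}$.
\end{theorem}

\begin{notation}
We call these curves the {\it flipped lines}. They are precisely the irreducible curves in $X_i$ on which $H_i$ has degree $0$. Let $n_i$ be their number, and let $l_i\subset X$ be a line in a plane contracted by $\psi_i$.

By adjunction $-K_X\cdot l_i=1$, hence $\Pic(X)=\KZ K_X\oplus\KZ H_i$ for $i=1,2$. Therefore $H_2=a(-K_X)\pm H_1$ with $a\in\KZ$. Intersecting with $l_1$ and $l_2$ we find
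$$H_1+H_2=a(-K_X),\qquad a=H_1\cdot l_2=H_2\cdot l_1\ge1.$$
\end{notation}

The next two lemmas remain true with the indices $1,2$ interchanged.

\begin{lemma} \label{flip}
Let $p,p^+,G$ belong to $\psi_1$, and let $D,D_1,\dots,D_4$ be divisors on $X$.
\begin{enumerate}
\item $(p^+)^*D=p^*D+(D\cdot l_1)G$. On a flipped line $D$ has degree $-D\cdot l_1$.
\item $(D_1\cdots D_4)_X=(D_1\cdots D_4)_{X_1}+n_1\prod_j(D_j\cdot l_1)$.
\item If $D\cdot l_1=1$, then $H^j(X,D)\simeq H^j(X_1,D)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=D\cdot l_1$, $A=p^*D$ and $B=(p^+)^*D$. On a component $\PN_2\times\PN_1$ of $G$ let $u,v$ be the hyperplane classes of the two factors. There $G$ restricts to $-u-v$, $A$ to $qu$, and $B$ to a multiple of $v$. Since $B-A$ is supported on $G$, we get $B-A=qG$, and $B$ restricts to $-qv$. This is (1). Next,
$$B^4-A^4=qG\cdot(A^3+A^2B+AB^2+B^3)=-n_1q^4,$$
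and (2) follows by polarisation. Finally (3) follows from (1) and $Rp_*\sO_W(G)=\sO_X$.
\end{proof}

The following lemma turns the smallness of $\psi_2$ into conditions which can be checked on $X_1$.

\begin{lemma} \label{tests} \
\begin{enumerate}
\item If $D\neq0$ is an effective $\KQ$-divisor, then $(H_2^3\cdot D)_X>0$.
\item If $D\cdot l_2<0$, then the base locus of $|D|$ on $X_1$ has dimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $H_2$ is the pullback of an ample class under $\psi_2$, and $\psi_2$ contracts no divisor. In (2), a plane contracted by $\psi_2$ lies in every member of $|D|$. It is not contained in the exceptional locus of $\psi_1$, so its strict transform in $X_1$ is a surface.
\end{proof}

\begin{proposition} \label{ends}
The extremal ray of $X_i$ which does not contain the flipped lines is $K$-negative. Let $C_i$ be a rational curve of minimal anticanonical degree in this ray, and put
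$$b_1=H_1\cdot C_1,\quad c_1=H_2\cdot C_1,\qquad b_2=H_2\cdot C_2,\quad c_2=H_1\cdot C_2.$$
These integers are positive, the classes
$$L_1=c_1H_1-b_1H_2,\qquad L_2=c_2H_2-b_2H_1$$
are $\KQ$-effective, and $c_1c_2>b_1b_2$.
\end{proposition}

\begin{proof}
The nef cone of $X_1$ is spanned by $H_1$ and a real class $N=cH_1-bH_2$. As $H_1+N$ is ample, $N$ is positive on the flipped lines, so $b>0$. As $N$ is pseudoeffective on $X$, also $c>0$. On the ray orthogonal to $N$ the class $H_1$ is positive, hence so are $H_2$ and $-K$. The same holds on $X_2$.

By the contraction theorem \cite[Theorem~3.7]{KM}, the nef class $L_i$ on $X_i$ is semiample. Finally
$$b_2L_1+c_1L_2=(c_1c_2-b_1b_2)H_2$$
is a sum of nonzero $\KQ$-effective classes, which gives the inequality.
\end{proof}

Denoting the contractions of these rays by $\phi_i$, we obtain the diagram
$$\xymatrix{X_1 \ar[d]_{\phi_1} \ar[dr] & & X \ar@{-->}[ll] \ar@{-->}[rr] \ar[dl]^{\psi_1} \ar[dr]_{\psi_2} & & X_2 \ar[dl] \ar[d]^{\phi_2}\\
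Y_1 & X_1' & & X_2' & Y_2.}$$
We need the following standard facts. Here $V$ is a smooth projective fourfold, and $\phi:V\to Y$ is the contraction of a $K$-negative extremal ray, with $\dim Y>0$.

\begin{theorem}[\cite{Wi}, \cite{Fu87}, \cite{Fu90}, \cite{BS}] \label{adjunction}
The ray contains a rational curve of anticanonical degree at most $4$. Let $H$ be a $\phi$-ample line bundle and $\sE=\phi_*H$.

If $K_V+4H$ is trivial on the ray, then $Y$ is a smooth curve and $V=\PN(\sE)$.

If $K_V+3H$ is trivial on the ray, then one of the following holds.
\begin{enumerate}
\item $Y$ is a smooth curve, $\rk\sE=5$, and $V\subset\PN(\sE)$ is a divisor of relative degree $2$.
\item $Y$ is a smooth surface, $\sE$ is locally free of rank $3$, and $V=\PN(\sE)$.
\item $Y$ is a smooth fourfold and $\phi$ is the blowup of a point.
\end{enumerate}
In the cases of fibre type, $H$ is induced by the tautological line bundle.
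\end{theorem}

\noindent {\bf In the classification we assume $a=1$, that is, $-K_X=H_1+H_2$.}

\begin{proposition} \label{length}
If $c_i>b_i$, then $(b_i,c_i)=(1,2)$. This happens for at least one $i$. Moreover, $2H_2-H_1$ and $2H_1-H_2$ are $\KQ$-effective.
\end{proposition}

\begin{proof}
Say $c_1>b_1$. Since $b_1+c_1=-K\cdot C_1\le4$, we only have to exclude $(b_1,c_1)=(1,3)$. In that case $L=K+4H_1=3H_1-H_2$ is trivial on $C_1$. As $X$ is rationally connected, Theorem~\ref{adjunction} gives $X_1=\PN(\sE)$ over $\PN_1$, with tautological class $H_1$.

The class $L$ comes from $\PN_1$ and has degree $1$ on a flipped line. So $L=\phi_1^*\sO(1)$, and the line is a section. It corresponds to a quotient $\sE\to\sO$ whose kernel is the conormal bundle $\sO(1)^{\oplus3}$. Hence $\sE=\sO\oplus\sO(1)^{\oplus3}$, and the base locus of $|H_1-L|$ is this line. But $H_1-L=H_2-2H_1$ is negative on $l_2$, contradicting Lemma~\ref{tests}(2).

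The second claim follows from $c_1c_2>b_1b_2$. For the last one, we now know $c_2\le2b_2$, and
$$2H_2-H_1=\frac1{b_2}L_2+\Bigl(2-\frac{c_2}{b_2}\Bigr)H_2.$$
The class $2H_1-H_2$ is treated in the same way.
\end{proof}

\begin{setup} \label{setup}
We number the rays so that $(b_1,c_1)=(1,2)$, and write
$$X^+=X_1,\quad \phi=\phi_1,\quad Y=Y_1,\quad n=n_1,\quad H=H_1,\quad L=2H_1-H_2.$$
Then
$$-K=3H-L,\qquad H_2=2H-L,\qquad H-L=H_2-H_1.$$
The class $L$ is trivial on the fibres of $\phi$ and has degree $1$ on the flipped lines. It is therefore the pullback of the ample generator of $\Pic(Y)$. Since $Y$ is rationally connected with $\rho(Y)=1$, the three cases of Theorem~\ref{adjunction} are: a quadric fibration over $\PN_1$, a $\PN_2$-bundle over $\PN_2$, and the blowup of a point in a smooth Fano fourfold.

On $X$ we have $H-L=K_X+2H_2$ and $(H-L)\cdot l_1=1$. So Kawamata--Viehweg vanishing and Lemma~\ref{flip}(3) give
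\begin{equation} \label{vanishing}
H^1(X^+,H-L)=0.
\end{equation}
Since $(H-L)\cdot l_2=-1$, Lemma~\ref{tests}(2) gives
\begin{equation} \label{baselocus}
\dim{\rm Bs}\,|H-L|\ge2\quad\mbox{on }X^+.
\end{equation}
\end{setup}

Both existence proofs rest on the next proposition, in which $X$ is not given in advance.

\begin{proposition} \label{construction}
Let $X^+$ be a smooth projective fourfold with $\Pic(X^+)=\KZ H\oplus\KZ L$, where $H$ is spanned and $-K_{X^+}=3H-L$. Assume the following.
\begin{enumerate}
\item Two members $D_1,D_2\in|H-L|$ meet transversally in a surface $T$.
\item $T$ is the blowup of $\PN_2$ in $n\ge1$ distinct points. If $e_1,\dots,e_n$ are the exceptional curves and $h$ is the class of a line, then $H|_T=h$ and $L|_T=2h-\sum e_j$.
\item The $e_j$ are the only irreducible curves in $X^+$ on which $H$ has degree $0$.
\end{enumerate}
Then $X^+$ is the flip $X_1$ of a smooth Fano fourfold $X$ with $\rho(X)=2$ and two small contractions, and
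$$H_1=H,\qquad H_2=2H-L,\qquad a=1,\qquad n_1=n,\qquad n_2=1.$$
Moreover $Y_2=\PN_1$, and the general fibre of $\phi_2$ is a del Pezzo threefold of degree $(H_2^3\cdot(H-L))_X$.
\end{proposition}

\begin{proof}
(i) {\it Construction of $X$.} We have $(H-L)\cdot e_j=-1$. So the normal bundle of $e_j$ in $X^+$ is an extension of $\sO(-1)^{\oplus2}$ by $\sO(-1)$, and hence equals $\sO(-1)^{\oplus3}$. Let $p^+:W\to X^+$ be the blowup of the $e_j$, with exceptional divisor $G=\sum G_j$, where $G_j\simeq\PN_2\times\PN_1$. Put
$$M=(p^+)^*(2H-L)-G.$$
A multiple of $H$ defines a birational morphism $X^+\to X'$ which contracts just the $e_j$. So the $G_j$ are the only positive dimensional fibres of $W\to X'$. With $u,v$ as in the proof of Lemma~\ref{flip},
$$M|_{G_j}=u,\qquad -K_W|_{G_j}=2u+v.$$
Thus $M$ is nef and $-K_W$ is ample over $X'$. By the relative base point free theorem \cite[Theorem~3.24]{KM}, $M$ defines a morphism $p:W\to X$ onto a normal projective variety. It projects each $G_j$ to $\PN_2$ and contracts nothing else.

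Since $G_j$ has degree $-1$ on the contracted lines, the criterion of Fujiki and Nakano \cite{FN} shows that $X$ is smooth and that $p$ is the blowup of the planes $\Pi_j=p(G_j)$. Their normal bundles are $\sO(-1)^{\oplus2}$. The smooth varieties $X$ and $X^+$ are isomorphic in codimension one. Hence $H_1=H$ and $H_2=2H-L$ form a basis of $\Pic(X)$, and $-K_X=H_1+H_2$. Also $p^*H_2=M$.

\vskip .2cm \noindent
(ii) {\it The nef cone.} The class $H_1$ is nef, and its trivial curves are those in the $\Pi_j$. The strict transform $\hat T\subset W$ of $T$ is isomorphic to $T$, and $G_j$ cuts out $e_j$ on it. So
$$M|_{\hat T}=2h-\Bigl(2h-\sum e_j\Bigr)-\sum e_j=0.$$
Hence $H_2$ is numerically trivial on the surface $\Pi=p(\hat T)$. On each $\Pi_j$ it is ample.

Let $C\subset X$ be an irreducible curve contained neither in $\Pi$ nor in any $\Pi_j$. Then $C$ does not lie in both $D_1$ and $D_2$, so $(H_2-H_1)\cdot C\ge0$. Therefore $H_2\cdot C\ge H_1\cdot C>0$.

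Thus $H_1$ and $H_2$ are nef and not ample, so they span the nef cone. Their sum $-K_X$ is ample. The two extremal contractions have exceptional loci $\bigcup\Pi_j$ and $\Pi$. Both are small, and $n_2=1$.

\vskip .2cm \noindent
(iii) {\it The second flip.} The divisor $D_1\subset X^+$ is smooth along the $e_j$. So its strict transform in $W$ has class $(p^+)^*D_1-G$. By Lemma~\ref{flip}(1) this is the class of $p^*D_1$, hence $D_1\subset X$ contains no $\Pi_j$. On a smooth fourfold every component of the intersection of two effective divisors has dimension at least $2$. Therefore $D_1\cap D_2=\Pi$ on $X$.

On $X_2$ the intersection lies in the flipped line, so it is empty. The pencil therefore defines a morphism $X_2\to\PN_1$. Its fibres are connected because $H_2-H_1$ is primitive, so it is $\phi_2$. On a general fibre $F$ the classes $H_1$ and $H_2$ agree, so $-K_F=2H_2|_F$. By Lemma~\ref{flip}(2) the degree $H_2^3\cdot F$ may be computed on $X$.
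\end{proof}

\section{Quadric fibrations} \label{secquadric}

\begin{setup}
In this section $Y=\PN_1$. Let $\sE=\phi_*H$, a bundle of rank $5$. Then $X^+\subset\PN(\sE)$ is a member of $|2H+eL|$ for some $e\in\KZ$. Comparing the adjunction formula with $-K=3H-L$, we get
\begin{equation} \label{degree}
\deg\sE+e=3.
\end{equation}
\end{setup}

\begin{lemma} \label{quadriclist}
There is $k\in\{3,4,5\}$ such that
$$\sE=\sO^{\oplus k}\oplus\sO(1)^{\oplus(5-k)},\qquad e=k-2,\qquad n\le2^{k-1}.$$
\end{lemma}

\begin{proof}
By \eqref{vanishing} we have $H^1(\sE(-1))=0$, so no summand of $\sE$ has negative degree. Let $k$ be the number of trivial summands, and let
$$\Lambda=\PN_1\times\PN_{k-1}\subset\PN(\sE)$$
be the corresponding subbundle. The $H$-trivial curves of $\PN(\sE)$ are the $\PN_1\times\{x\}\subset\Lambda$. In particular $k\ge1$.

The base locus of $|H-L|$ on $X^+$ lies in $T=X^+\cap\Lambda$. So $\dim T\ge2$ by \eqref{baselocus}. If $\Lambda\subset X^+$, then $k=1$, because there are only finitely many flipped lines, and $T$ would be a curve. Hence $T$ is a divisor in $\Lambda$, and we get $k\ge3$ and $e\ge0$. The equation of $T$ has the form
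$$\sum_{j=0}^e t_0^{e-j}t_1^j\,q_j(x)=0$$
with quadratic forms $q_j$ on $\PN_{k-1}$.

The flipped lines correspond to the common zeros of the $q_j$. This set is finite, so $e+1\ge k-1$. On the other hand $\deg\sE\ge5-k$. By \eqref{degree} both inequalities are equalities. The bound for $n$ is B\'ezout's theorem.
\end{proof}

\begin{proposition} \label{quadric}
We have $\sE=\sO^{\oplus3}\oplus\sO(1)^{\oplus2}$ and $X^+\in|2H+L|$. The conics $q_0,q_1$ meet in four distinct points.

Conversely, every smooth member of $|2H+L|$ with this property is the flip of a Fano fourfold $X$ with $\rho(X)=2$, two small contractions and $a=1$. Here $(-K_X)^4=193$, and the general fibre of $\phi_2$ is a del Pezzo threefold of degree $4$.
\end{proposition}

\begin{proof}
On $X^+$ we have $H^4=2\deg\sE+e=8-k$, $H^3L=2$ and $L^2=0$. So Lemma~\ref{flip}(2) gives on $X$
\begin{align*}
H_2^4&=16(8-k)-64+n,\\
H_2^3\cdot(H-L)&=8(8-k)-40+n.
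\end{align*}
We go through the three values of $k$.

\vskip .2cm \noindent
{\bf 1.) $k=5$.} Then $H_2^4=n-16\le0$. This is impossible, since $H_2$ is big and nef.

\vskip .2cm \noindent
{\bf 2.) $k=4$.} Then $H-L$ is effective and $H_2^3\cdot(H-L)=n-8\le0$. This contradicts Lemma~\ref{tests}(1).

\vskip .2cm \noindent
{\bf 3.) $k=3$.} A nonzero tangent vector to the finite scheme $\{q_0=q_1=0\}$ would give a nonzero section of the normal bundle $\sO(-1)^{\oplus3}$ of a flipped line. So this scheme consists of four reduced points.

\vskip .2cm \noindent
For the converse, note that $2H+L$ is very ample on $\PN(\sE)$. Its general member is smooth, and the conics $q_0,q_1$ are then general. Let $X^+$ be any smooth member for which they meet in four distinct points. The Lefschetz theorem gives $\Pic(X^+)=\KZ H\oplus\KZ L$, and adjunction gives $-K=3H-L$.

The two summands $\sO(1)$ define members $D_1,D_2\in|H-L|$. Their scheme theoretic intersection is
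$$T=\{t_0q_0+t_1q_1=0\}\subset\PN_1\times\PN_2.$$
This is the blowup of $\PN_2$ in the four points. In particular it is smooth, so $D_1$ and $D_2$ meet transversally. The class $L|_T$ is that of the conics through the four points. The $H$-trivial curves of $X^+$ are the four exceptional curves of $T$. So Proposition~\ref{construction} applies with $n=4$. We find $H_2^3\cdot(H-L)=4$ and
$$(-K_X)^4=\bigl((3H-L)^4\bigr)_{X^+}+4=81\cdot5-108\cdot2+4=193.\eqno\qedhere$$
\end{proof}

\section{Projective bundles} \label{secbundle}

\begin{setup}
In this section $Y=\PN_2$ and $X^+=\PN(\sE)$, where $\sE=\phi_*H$ is a nef bundle of rank $3$. From $-K=3H-L$ we get $c_1(\sE)=4$.
\end{setup}

\begin{lemma} \label{bundlelist}
There is $m\in\{2,3,4\}$ and an exact sequence
$$0\lra\sO(-1)^{\oplus m}\lra\sO^{\oplus(2m-1)}\oplus\sO(1)^{\oplus(4-m)}\lra\sE\lra0.$$
Moreover $n\le\binom{m+1}2$.
\end{lemma}

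\begin{proof}
(i) {\it A resolution of $\sE$.} By \eqref{vanishing} we have $H^1(\sE(-1))=0$. The space $H^2(\sE(-2))$ is dual to ${\rm Hom}(\sE,\sO(-1))$, which vanishes because $\sE$ is nef. So $\sE$ is $0$-regular, and the graded module $\bigoplus_jH^0(\sE(j))$ is generated in degrees $\le0$. A minimal system of generators gives an exact sequence
$$0\lra\sK\lra\sO^{\oplus k}\oplus\sF\lra\sE\lra0,$$
where $\sF$ is a sum of $r$ line bundles of positive degree.

By construction $H^1(\sK(j))=0$ for all $j$. So $\sK$ splits, by the theorem of Horrocks \cite[I, 2.3.1]{OSS}. The vanishing of $H^1(\sE(-1))$ gives $H^2(\sK(-1))=0$. Therefore
$$\sK=\sO(-1)^{\oplus m}\oplus\sK',$$
where $\sK'$ is a sum of $s$ line bundles of nonnegative degree.

By minimality, all nonzero entries of the matrix of $\sK\to\sO^{\oplus k}\oplus\sF$ have positive degree. So $\sK'$ injects into $\sF$. A nonzero $s\times s$ minor of this injection has degree at least $s$, and each of the other $r-s$ summands of $\sF$ has degree at least $1$. Hence $\deg\sF-\deg\sK'\ge r$. Comparing degrees and ranks we obtain
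$$4=m+\deg\sF-\deg\sK'\ge m+r,\qquad 3=k+r-m-s,$$
and therefore
\begin{equation} \label{lower}
k\ge2m-1+s.
\end{equation}

\vskip .2cm \noindent
(ii) {\it The flipped lines.} Consider $X^+$ and $\Lambda=\PN_2\times\PN_{k-1}$ inside $\PN(\sO^{\oplus k}\oplus\sF)$. Every $H$-trivial curve lies in some $\PN_2\times\{x\}\subset\Lambda$, so $k\ge1$. The equations of $X^+$ coming from $\sK'$ vanish on $\Lambda$. Hence
$$T=X^+\cap\Lambda=\{(t,x)\mid A(x)\,t=0\},$$
where $A$ is an $m\times3$ matrix of linear forms on $\PN_{k-1}$.

Let $\Sigma\subset\PN_{k-1}$ be the scheme where $\rk A\le1$. There are only finitely many $H$-trivial curves in $X^+$. So $A(x)\neq0$ for all $x$, and in particular $m\ge1$. Thus the points of $\Sigma$ correspond bijectively to the flipped lines, and $\Sigma$ is finite and nonempty.

The matrix $A$ defines a linear embedding $\PN_{k-1}\subset\PN_{3m-1}$, and $\Sigma$ is the intersection with the Segre variety $\PN_{m-1}\times\PN_2$. The latter has codimension $2m-2$ and degree $\binom{m+1}2$. Hence $k-1\le2m-2$ and $n\le\binom{m+1}2$. Together with \eqref{lower} this gives $s=0$ and $k=2m-1$. Then $r=4-m=\deg\sF$, so $\sF=\sO(1)^{\oplus(4-m)}$.

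Finally, the base locus of $|H-L|$ lies in $T$. If $m=1$, then $T$ is a line, which contradicts \eqref{baselocus}.
\end{proof}

\begin{proposition} \label{bundle}
We have $m=2$, so there is an exact sequence
$$0\lra\sO(-1)^{\oplus2}\lra\sO^{\oplus3}\oplus\sO(1)^{\oplus2}\lra\sE\lra0.$$
The scheme $\Sigma\subset\PN_2$ consists of three reduced points.

Conversely, for every locally free $\sE$ with these properties, $\PN(\sE)$ is the flip of a Fano fourfold $X$ with $\rho(X)=2$, two small contractions and $a=1$. Here $(-K_X)^4=273$, and the general fibre of $\phi_2$ is a del Pezzo threefold of degree $5$.
\end{proposition}

\begin{proof}
Lemma~\ref{bundlelist} gives $c_2(\sE)=6+m$. So on $X^+$
$$H^4=c_1^2-c_2=10-m,\qquad H^3L=4,\qquad H^2L^2=1,\qquad L^3=0.$$
By Lemma~\ref{flip}(2) we get on $X$
$$H_2^3\cdot H_1=38-8m,\qquad H_2^4=56-16m+n.$$

\vskip .2cm \noindent
{\bf 1.) $m=4$.} Then $n\le10$, and $H_2^3\cdot(2H_2-H_1)=2n-22<0$. This is impossible, since $2H_2-H_1$ is $\KQ$-effective by Proposition~\ref{length}.

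\vskip .2cm \noindent
{\bf 2.) $m=3$.} Then $n\le6$. The class $H-L=H_2-H_1$ is effective, and $H_2^3\cdot(H_2-H_1)=n-6\le0$. This contradicts Lemma~\ref{tests}(1).

\vskip .2cm \noindent
{\bf 3.) $m=2$.} Then $\Sigma$ has length $3$. Over $\Sigma$ the $2\times2$ minors of $A$ vanish, while $A$ itself vanishes nowhere. So the kernel of $A$ defines a flat family of lines in $X^+$ parametrised by $\Sigma$. The normal bundles of the flipped lines have no sections, hence $\Sigma$ is reduced.

\vskip .2cm \noindent
For the converse, a general map $\sO(-1)^{\oplus2}\to\sO^{\oplus3}\oplus\sO(1)^{\oplus2}$ has locally free cokernel, because its degeneracy locus has expected codimension $4$. For such a map $\Sigma$ is a general plane section of $\PN_1\times\PN_2\subset\PN_5$, so it consists of three reduced points.

Take any map with these two properties and put $X^+=\PN(\sE)$. Then $H$ is spanned, $\Pic(X^+)=\KZ H\oplus\KZ L$ and $-K=3H-L$. The two summands $\sO(1)$ define $D_1,D_2\in|H-L|$, with scheme theoretic intersection
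$$T=\{A(x)\,t=0\}\subset\PN_2\times\PN_2.$$
Since $\Sigma$ is finite and reduced, $A$ vanishes nowhere. Near a point of $\Sigma$, row and column operations bring $A$ into the form
$$\begin{pmatrix}1&0&0\\0&f&g\end{pmatrix},$$
where $f,g$ are local coordinates. So $T$ is the blowup of $\PN_2$ in $\Sigma$, and $D_1,D_2$ meet transversally. Away from $\Sigma$ the point $t$ is given by the $2\times2$ minors of $A(x)$. These are conics which generate the ideal sheaf of $\Sigma$, so $L|_T=2h-\sum e_j$. The $e_j$ are the only $H$-trivial curves of $X^+$.

Thus Proposition~\ref{construction} applies with $n=3$. We find $H_2^3\cdot(H_2-H_1)=27-22=5$ and
$$(-K_X)^4=81\cdot8-108\cdot4+54+3=273.\eqno\qedhere$$
\end{proof}

\section{Birational contractions} \label{secbir}

In the last case we use both ends of the diagram.

\begin{proposition} \label{birational}
In Setup~\ref{setup}, the morphism $\phi$ is not the blowup of a point.
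\end{proposition}

\begin{proof}
Suppose it is, with exceptional divisor $E\simeq\PN_3$. Then $C_1$ is a line in $E$, so $H=\alpha L-E$ for some $\alpha\in\KZ$. From
$$-K_{X^+}=3H-L=(3\alpha-1)L-3E$$
we see that the Fano fourfold $Y$ has index $3\alpha-1$. By the theorem of Kobayashi and Ochiai, either $\alpha=1$, or $\alpha=2$ and $Y=\PN_4$. In the second case $X^+$ would be Fano, whereas $K_{X^+}$ has degree $1$ on the flipped lines. So $\alpha=1$, and
$$E=L-H=H_1-H_2.$$
Consequently $h^0(H_1-H_2)=1$, and $H_2-H_1$ is not $\KQ$-effective.

Now consider $\phi_2$. If $c_2\le b_2$, then
$$H_2-H_1=\frac1{c_2}L_2+\Bigl(\frac{b_2}{c_2}-1\Bigr)H_1$$
would be $\KQ$-effective. So $(b_2,c_2)=(1,2)$ by Proposition~\ref{length}, and everything proved so far applies with the indices interchanged.

If $\phi_2$ is of fibre type, Propositions~\ref{quadric} and~\ref{bundle} give $h^0(H_1-H_2)=h^0(\sE(-1))=2$, a contradiction. If $\phi_2$ is birational, then by the first part of the proof its exceptional divisor has class $H_2-H_1$, again a contradiction.
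\end{proof}

\begin{theorem} \label{main}
There exist smooth complex Fano fourfolds $X$ with $\rho(X)=2$ both of whose extremal contractions are small. Those with $-K_X=H_1+H_2$ form exactly two deformation families, namely those of Propositions~\ref{quadric} and~\ref{bundle}.
\end{theorem}

\begin{proof}
Existence was shown in Propositions~\ref{quadric} and~\ref{bundle}. By Setup~\ref{setup} and Proposition~\ref{birational} there are no other cases with $a=1$.

In each of the two cases, the admissible data (an equation, or a map of bundles) form a nonempty Zariski open subset $U$ of a vector space. In the family of the $X^+$ over $U$, the flipped lines form a smooth family over a finite \'etale cover of $U$. Blow up their union, and contract the exceptional divisor in the other direction by \cite{FN}. This gives a smooth proper family over $U$ containing all the corresponding $X$. So each case is a single deformation family. The two families are distinguished by $(-K_X)^4$.
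\end{proof}

\begin{appendix}

\section{Table}

The table lists the smooth Fano fourfolds with $\rho(X)=2$, two small contractions and $-K_X=H_1+H_2$. Here $n_i$ is the number of planes contracted by $\psi_i$, and $F_i$ is the general fibre of $\phi_i:X_i\to Y_i$. We write $Q_3$ for the smooth quadric threefold and $V_d$ for a del Pezzo threefold of degree $d$. The intersection numbers $H_1^{4-j}H_2^j$ on $X$ are given for $j=0,\dots,4$.

\vskip .3cm
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|}
No. & $(-K_X)^4$ & $H_1^{4-j}H_2^j$ & $n_1$ & $Y_1$ & $F_1$ & $n_2$ & $Y_2$ & $F_2$ & Ref.\\\hline
$1$ & $193$ & $5,8,12,16,20$ & $4$ & $\PN_1$ & $Q_3$ & $1$ & $\PN_1$ & $V_4$ & \ref{quadric}\\\hline
$2$ & $273$ & $8,12,17,22,27$ & $3$ & $\PN_2$ & $\PN_2$ & $1$ & $\PN_1$ & $V_5$ & \ref{bundle}\\\hline
\end{tabular}
\end{center}

\end{appendix}

\end{document}
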